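# Conditional regularity of the three-dimensional Navier–Stokes equations with an arbitrarily small threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_m=\|\omega\|_{2m}^{2m/(4m-3)}$ be the scaled vorticity moments of a three-dimensional Navier–Stokes flow, and let $Z_m=D_{m+1}/D_m$. Gibbon proved that no singularity occurs if, for some $m\ge1$, the time average of $\ln(1+Z_m)$ exceeds a fixed constant. This restricts the flow to small effective Reynolds number. We continue the hierarchy to $m>3/4$, where the restriction can be removed. For $3/4<m<9/10$, a singularity is of Type I if and only if this average, taken over short final time windows, stays above *some* positive constant. Moreover, for *every* $c_0>1$ and every $m$ close enough to $3/4$, the condition
$$\int_t^T\ln\left(\frac{1+Z_m^{4m-3}}{c_0}\right)dt'\ge0\qquad\text{for all }t\text{ near }T$$
excludes a singularity at $T$. Letting $m\searrow3/4$ gives a necessary and sufficient condition for regularity, whose order in $4m-3$ is optimal unless Type I singularities do not exist. A second result, for all $m\ge1$, shows that the regime of strongly depleted nonlinearity need only be visited along one sequence of times. Smooth forcing is allowed throughout.

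## 1. Introduction

This paper concerns two related questions. The first is how much the shape of the vorticity distribution, rather than its size, can say about regularity. The second is what that shape must be when a singularity forms. Both are studied through ratios of vorticity moments.

### 1.1 History

Consider
$$\partial_tu+u\cdot\nabla u+\nabla P=\Delta u+f,\qquad \operatorname{div}u=0,\qquad\omega=\operatorname{curl}u.\tag{1.1}$$
The classical regularity criteria, which go back to Leray [16], assume a bound on a norm of the solution. The endpoint case $u\in L^\infty_tL^3_x$ is due to Escauriaza, Seregin and Šverák [8]. It was refined by Seregin [17], Tao [19], and Barker and Prange [1, 2].

Gibbon [11] introduced a criterion involving only a ratio of norms. For $m\ge1$, an unforced flow is regular on $[0,t]$ if
$$\int_0^t\ln\left(\frac{1+Z_m}{c_{4,m}}\right)dt'\ge0,\tag{1.2}$$
where $c_{4,m}\searrow2$ for large $m$. The constant is chosen so that viscosity dominates vortex stretching, and the conclusion is $D_m(t)\le D_m(0)$. Simulations [7] subsequently found $Z_m<1$.

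Gibbon, Donzis, Gupta, Kerr, Pandit and Vincenzi [13] then identified two regular regimes. In their regime III, $D_m\ge C_mD_1$, viscosity again dominates. In their regime I, the bound $D_m\le D_1^{(2m-1)/(4m-3)}$ is assumed at all times. Part of the intermediate region was treated in [12] under a restriction on the data.

Singularities are now known to occur with smooth forcing. OpenAI's Type II construction has been given a self-contained proof by Lei and Ren [15], who also report an announcement by Alpöge and Buckmaster of unforced Type I blow-up. None of our theorems depends on these results.

### 1.2 Motivation and notation

The domain $\mathcal V$ is either the unit periodic box, with $u$ and $f$ of zero mean, or $\mathbb R^3$. We assume $u\in C([0,T);H^k)$ and $f\in C([0,T];H^k)$ for every $k$. After a Leray projection, $f$ is divergence-free. On $\mathbb R^3$ we also assume that $\omega(0)$ and $\operatorname{curl}f(t)$ are Schwartz functions, the latter uniformly in $t$. The vorticity equation then keeps $\omega(t)$ in the Schwartz class for $t<T$.

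For $m>3/4$ put
$$\sigma=4m-3,\qquad J_m=\int_{\mathcal V}|\omega|^{2m}dV,\qquad D_m=J_m^{1/(4m-3)},$$
$$Z_m=\frac{D_{m+1}}{D_m},\qquad W_m=Z_m^{\sigma}=\frac{D_{m+1}^{\sigma}}{J_m}.\tag{1.3}$$
We set $Z_m=\infty$ if $\omega\equiv0$. As in [13], we omit the additive constant used in [11], which is immaterial near a singularity.

The energy balance gives $D_1=\|\nabla u\|_2^2\in L^1(0,T)$. The time $T$ is *regular* if $D_1$ is bounded on $[0,T)$, in which case $u$ extends smoothly to $T$. Otherwise it is *singular*.

For a single vortex of amplitude $A$ and size $\ell$, one finds $W_m\sim(A\ell^2)^{-6/(4m+1)}$. Thus $W_m$ is an inverse power of a Reynolds number, and (1.2) is a smallness condition on that number. The exponent $\sigma$ keeps this normalisation meaningful as $m\searrow3/4$. Note that $W_1=Z_1$.

Write $\langle F\rangle_s=s^{-1}\int_{T-s}^TF\,dt$, and define
$$\zeta_m=\liminf_{s\to0}\,\langle\ln(1+W_m)\rangle_s,\qquad X(s)=s^{1/2}\langle D_1\rangle_s,\qquad M_T=\limsup_{s\to0}X(s).\tag{1.4}$$
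A singular time is of *Type I* if $M_T<\infty$, and of *Type II* otherwise. Type I means that the enstrophy obeys Leray's rate $(T-t)^{-1/2}$ on average.

The letters $c,C$ denote positive constants independent of $m$ and of the solution. The meaning of "small $s$" may depend on both.

### 1.3 Two basic estimates

The first estimate comes from extending Gibbon's differential inequality below $m=1$. Part (b) is Leray's lower bound, and part (c) is a localised form of a bound of Foias, Guillopé and Temam [9]. The proof is in Appendix A.

**Proposition 1.** *If $T$ is singular, then for small $s$:*

- (a) $\langle W_m\rangle_s\le C$ *for* $3/4<m\le1$;
- (b) $D_m(T-s)\ge cs^{-1/2}$ *for* $1\le m\le2$;
- (c) $\langle D_m\rangle_s\le C\langle D_1\rangle_s$ *for* $1\le m\le2$.

The second is a form of Constantin's $L^1$ estimate [6]. Put $g=D_1+\|\operatorname{curl}f\|_1\in L^1(0,T)$.

**Lemma 1.** *Let $F:[0,\infty)\to[0,\infty)$ be convex, with $F(0)=0$ and Lipschitz constant $\Lambda$. For $t_0\le t<T$,*
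$$\int F(|\omega(t)|)\,dV\le\int F(|\omega(t_0)|)\,dV+\Lambda\int_{t_0}^tg\,dt'.\tag{1.5}$$
*In particular, $\|\omega\|_1$ is bounded on $[0,T)$.*

**Proof.** Mollify the convex function $\xi\mapsto F(|\xi|)$ on $\mathbb R^3$ and subtract its value at zero. This gives a smooth convex $F_\varepsilon$ with $|\nabla F_\varepsilon|\le\Lambda$. Multiply the vorticity equation by $\nabla F_\varepsilon(\omega)$ and integrate. The transport term vanishes, and the viscous term is nonpositive. The remaining terms are at most $\Lambda(\|\omega\|_2\|\nabla u\|_2+\|\operatorname{curl}f\|_1)=\Lambda g$. Let $\varepsilon\to0$. ∎

## 2. A conditional regularity result with an arbitrary threshold

### 2.1 The value of the time average at a singularity

**Theorem 1.** *Let $T$ be a singular time.*

*(i) If $\zeta_m>0$ for some $3/4<m<9/10$, then $T$ is of Type I, and*
$$M_T\le\left(C\zeta_m^{-6}\right)^{3/(18-20m)}.\tag{2.1}$$

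*(ii) If $M_T<M<\infty$, then for all $3/4<m\le9/10$,*
$$\frac cM\,(4m-3)\le\zeta_m\le C(M)\,(4m-3).\tag{2.2}$$

**Remark 1.** The theorem applies to Gibbon's own integrand. For $\sigma\le1$ we have $\ln(1+Z_m)\le\sigma^{-1}\ln(1+W_m)$. Conversely, the proof of (ii) bounds $Z_m$ below on a quarter of every short window. Hence, for each $3/4<m<9/10$, a singular time is of Type I if and only if, for some $c_0>1$,
$$\int_t^T\ln\left(\frac{1+Z_m}{c_0}\right)dt'\ge0\qquad\text{for all }t\text{ near }T.\tag{2.3}$$

**Theorem 2.**

*(i) For every $c_0>1$ there is an $m_0>3/4$, depending only on $c_0$, with the following property. If for one $m\in(3/4,m_0)$*
$$\int_t^T\ln\left(\frac{1+Z_m^{4m-3}}{c_0}\right)dt'\ge0\qquad\text{for all }t\text{ near }T,\tag{2.4}$$
*then $T$ is regular.*

*(ii) The time $T$ is regular if and only if*
$$\limsup_{m\searrow3/4}\frac{\zeta_m}{4m-3}=\infty.\tag{2.5}$$

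*(iii) For an unforced axisymmetric flow on $\mathbb R^3$, with or without swirl, $T$ is regular if (2.3) holds for one $m\in(3/4,9/10)$ and one $c_0>1$.*

**Remark 2.** The argument behind (1.2) requires $W_m$ to exceed a fixed constant on average. Condition (2.4) admits an arbitrarily large Reynolds number, and it allows $D_m$ to grow.

**Remark 3.** Hölder's inequality gives $J_m\le J_{3/4}^{4/(4m+1)}D_{m+1}^\sigma$, where $J_{3/4}=\int|\omega|^{3/2}dV$. Therefore
$$W_m\ge\min(1,1/J_{3/4}).\tag{2.6}$$
So (i) contains the vorticity form $\omega\in L^\infty_tL^{3/2}_x$ of the theorem of [8]. There is no reverse inequality. On $\mathbb R^3$, adding a vortex of any given Reynolds number at a sufficiently large scale changes $W_m$ as little as we please.

**Remark 4.** By the lower bound in (2.2), a single Type I singularity would show that $m_0$ must tend to $3/4$ as $c_0\to1$. It would also show that $4m-3$ in (2.5) cannot be replaced by anything of smaller order.

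### 2.2 Integration from a single time

The next lemma uses the splitting method of Calderón [5]. What matters is the exponent $5/3$.

**Lemma 2.** *Let $3/4<m\le1$ and $Y\ge1$, and let $s>0$ satisfy $\sup_t\|f\|_2\le s^{-3/4}$. Suppose that $J_m(t_0)\le Ys^{-\sigma/2}$ at one time $t_0\in[T-s,T)$. Then $u=v+w$ on $[t_0,T)$, where $v$ is independent of time and*
$$\|\nabla v\|_2^2\le CYs^{-1/2},\qquad\sup_t\|w\|_2^2+\int_{t_0}^T\|\nabla w\|_2^2\,dt\le CY^{5/3}s^{1/2}.\tag{2.7}$$
*In particular, $\int_{t_0}^TD_1\,dt\le CY^{5/3}s^{1/2}$. The constants are the same on a periodic box of any size.*

**Proof.** Put $p=2m\in(3/2,2]$ and $\lambda=Y^{-1/3}s^{-1/2}$. The hypothesis then reads $\lambda^{3/p}\|\omega(t_0)\|_p\le s^{-1}$.

Let $v$ be the part of $u(t_0)$ with wavenumbers $|k|\le\lambda$, and let $w=u-v$. Apply the Hausdorff–Young and Hölder inequalities on the ball $|k|\le\lambda$ for $\nabla v$, and on dyadic shells for $v$ and $w(t_0)$. This gives
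$$\|\nabla v\|_\infty\le\frac Cs,\qquad\|\nabla v\|_2\le\frac{C}{\lambda^{3/2}s},\qquad\|v\|_\infty\le\frac C{\lambda s},\qquad\|w(t_0)\|_2\le CB,$$
where $B=\lambda^{-5/2}s^{-1}=Y^{5/6}s^{1/4}$. The dyadic sums converge uniformly in $p$, because $3/p-1\ge\frac12$ and $3/p-\frac52\le-\frac12$. The second bound is the first part of (2.7).

Since $\lambda^2s\le1$, the field $h=\Delta v-v\cdot\nabla v+f$ satisfies $\|h\|_2\le CB/s$. The equation for $w$ is
$$\partial_tw+u\cdot\nabla w+w\cdot\nabla v+\nabla P=\Delta w+h.$$
Hence
$$\frac d{dt}\|w\|_2^2+2\|\nabla w\|_2^2\le\frac Cs\left(\|w\|_2^2+B^2\right).$$
Gronwall's inequality on an interval of length at most $s$ completes the proof. ∎

**Proof of Theorem 1(i).** Put $\delta=\zeta_m/2$. Proposition 1(a) gives $\delta\le C$. For small $s$, let
$$G=\{t\in(T-s,T):W_m(t)\ge\delta/2\}.$$
Since $\ln(1+W)\le\min(W,W^{1/2})$, the Cauchy–Schwarz inequality gives
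$$\delta\le\langle\ln(1+W_m)\rangle_s\le\frac\delta2+\left(\frac{|G|}s\right)^{1/2}\langle W_m\rangle_s^{1/2}.$$
By Proposition 1(a), $|G|\ge3\eta s$ with $\eta=c\delta^2\le\frac13$.

Remove from $G$ the interval $(T-\eta s,T)$ and the set where $D_{m+1}>\eta^{-1}\langle D_{m+1}\rangle_s$. Each has measure at most $\eta s$. By Proposition 1(c), there remains a time $t_0\in(T-s,T-\eta s]$ with
$$W_m(t_0)\ge\delta/2,\qquad D_{m+1}(t_0)\le C\eta^{-1}X(s)\,s^{-1/2}.$$
By (1.3),
$$J_m(t_0)\le Ys^{-\sigma/2},\qquad Y=C\delta^{-3}\left(1+X(s)\right)^\sigma\ge1.$$
Lemma 2 gives $X(\eta s)\le C\eta^{-1/2}Y^{5/3}$. Thus, for all $s$ up to some $s_0>0$,
$$1+X(\eta s)\le C\delta^{-6}\left(1+X(s)\right)^{\theta},\qquad\theta=\tfrac53(4m-3).\tag{2.8}$$

This inequality is sublinear exactly when $m<9/10$. Let $a_k$ be the supremum of $\ln(1+X)$ on $[\eta^{k+1}s_0,\eta^ks_0]$. Then $a_0<\infty$ and $a_{k+1}\le\ln(C\delta^{-6})+\theta a_k$. Consequently
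$$\limsup_{k\to\infty}a_k\le\frac{\ln(C\delta^{-6})}{1-\theta}.$$
Since $1/(1-\theta)=3/(18-20m)$, this proves (2.1). ∎

### 2.3 The tail of the vorticity distribution

Define $\Phi(K,t)=\int(|\omega(t)|-K)_+\,dV$. With $p=2m$,
$$J_m(t)=p(p-1)\int_0^\infty K^{p-2}\,\Phi(K,t)\,dK.\tag{2.9}$$

**Lemma 3.** *For each $M$ there is a $b=b(M)\in(0,1)$ with the following property. If $T$ is singular and $M_T<M$, then there is a $K_0$, depending on the solution, such that*
$$bK^{-1/2}\le\Phi(K,T-\tau)\le CMK^{-1/2}.\tag{2.10}$$
*The upper bound holds for $K_0\le K\le1/\tau$, and the lower bound for $K_0\le K\le b/\tau$.*

The lower bound is a variant of the scale-by-scale bounds of Tao [19] and of Barker and Prange [1], who assume control of $u$ in $L^3$ or $L^{3,\infty}$. Appendix B proves the version needed here by the method of [8].

**Proof of the upper bound.** Proposition 1(b) gives $M\ge c$. For large $K$ we have $X(2/K)\le M$, so there is a time $t_0\in(T-2/K,T-1/K)$ with $D_1(t_0)\le M(2K)^{1/2}$. Since $K\le1/\tau$, we have $t_0\le T-\tau$. Apply Lemma 1 with $F(a)=(a-K)_+\le a^2/(4K)$:
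$$\Phi(K,T-\tau)\le\frac{D_1(t_0)}{4K}+\int_{T-2/K}^Tg\,dt\le CMK^{-1/2}.\qquad∎$$

**Proof of Theorem 1(ii).** Here $p\le9/5$ and $p-\frac52=\frac\sigma2-1$.

For the lower bound, split (2.9) at $K_0$ and $1/\tau$. On the three ranges use, respectively, $\Phi\le\|\omega\|_1$, the upper bound in (2.10), and $\Phi\le D_1/(4K)$. For small $\tau$ this yields
$$J_m(T-\tau)\le C_u+C\tau^{-\sigma/2}\left(\frac M\sigma+\tau^{1/2}D_1(T-\tau)\right),$$
where $C_u$ is independent of $\tau$.

For small $s$, Chebyshev's inequality shows that $D_1(T-\tau)\le4Ms^{-1/2}$ on a set of $\tau\in(s/2,s)$ of measure at least $s/4$. On that set $J_m\le CM\sigma^{-1}\tau^{-\sigma/2}$. Proposition 1(b) gives $D_{m+1}^\sigma\ge c\tau^{-\sigma/2}$. Thus $W_m\ge c\sigma/M$ on a quarter of the window, and $\zeta_m\ge c\sigma/M$.

For the upper bound, insert the lower bound of (2.10) into (2.9). For small $\tau$,
$$J_m(T-\tau)\ge\frac{3b}{2\sigma}\left[(b/\tau)^{\sigma/2}-K_0^{\sigma/2}\right]\ge\frac{b^2}\sigma\,\tau^{-\sigma/2}.$$
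Hence, for $\tau<s$,
$$W_m\le\sigma b^{-2}\left(\tau^{1/2}D_{m+1}\right)^\sigma\le\sigma b^{-2}\left(1+s^{1/2}D_{m+1}\right).$$
Proposition 1(c) now gives $\langle\ln(1+W_m)\rangle_s\le\langle W_m\rangle_s\le\sigma b^{-2}(1+CM)$. ∎

### 2.4 Proof of Theorem 2

(i) Suppose that $T$ is singular and that (2.4) holds with $m\le4/5$. Then $\zeta_m\ge\ln c_0$. The exponent in (2.1) is at most $3/2$, so $M_T<M$ for an $M$ depending only on $c_0$. By (2.2), $\ln c_0\le C(M)(4m-3)$. This is false once $m$ is close enough to $3/4$, in terms of $c_0$ alone.

(ii) If $T$ is singular, Theorem 1 shows that either $\zeta_m=0$ for all $3/4<m<9/10$, or $\zeta_m/(4m-3)$ is bounded on that range. If $T$ is regular, then $J_{3/4}$ is bounded, and (2.6) bounds $\zeta_m$ below uniformly in $m$.

(iii) Suppose that $T$ is singular. By Remark 1, $M_T<\infty$. Hence
$$\limsup_{r\to0}\frac1r\int_{T-r^2}^T\int_{B(x,r)}|\nabla u|^2\,dV\,dt<\infty$$
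at every point $x$. Seregin [18] proved that an axisymmetric suitable weak solution is regular at any point of the axis where this quantity is finite; see also the statement in [14, §1]. By [4], all points off the axis are regular, and $u$ is bounded near time $T$ outside a large ball. Thus $u$ is bounded near $T$, so $T$ is regular, a contradiction. ∎

## 3. A second criterion, for small values of $Z_m$

### 3.1 A summation over discrete times

We return to the range $m\ge1$ of [11]. For $1\le m<n<\infty$ define
$$V_{m,n}=\left(\frac{J_m^{2n-1}}{J_n^{2m-1}}\right)^{1/(2n-2m)}.$$
The two cases of interest are
$$V_{m,m+1}=\frac1{D_mZ_m^{\gamma_m}},\qquad V_{1,n}=\left(\frac{D_1^{2n-1}}{D_n^{4n-3}}\right)^{1/(2n-2)},\tag{3.1}$$
where $\gamma_m=\frac12(2m-1)(4m+1)$.

**Theorem 3.** *If $t_1<t_2<\dots<T$ and $J_m(t_{j+1})\ge2J_m(t_j)>0$ for all $j$, then*
$$\sum_{j\ge2}V_{m,n}(t_j)\le C_{m,n}\int_0^Tg\,dt.\tag{3.2}$$
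*Consequently, $T$ is regular if $V_{m,n}$ is bounded below by a positive constant along one sequence of times tending to $T$. In particular, $T$ is regular if, for one $m\ge1$,*
$$\liminf_{t\nearrow T}D_mZ_m^{\gamma_m}<\infty.\tag{3.3}$$

**Remark 5.** By (3.1), regime I of [13] is the condition $V_{1,n}\ge1$. There it is required at all times. Here the flow may leave that regime arbitrarily far between visits.

**Proof.** Let $K=(4J_n/J_m)^{1/(2n-2m)}$, evaluated at $t_{j+1}$. At that time
$$\int_{|\omega|>K}|\omega|^{2m}dV\le K^{2m-2n}J_n=\tfrac14J_m.$$
Let $F(a)=a^{2m}$ for $a\le K$, continued by its tangent line for $a>K$. Then $F(a)\le a^{2m}$ and $\Lambda=2mK^{2m-1}$. Lemma 1 gives
$$\tfrac34J_m(t_{j+1})\le J_m(t_j)+2mK^{2m-1}\int_{t_j}^{t_{j+1}}g\,dt.$$
The first term on the right is at most $\frac12J_m(t_{j+1})$, and $J_m/K^{2m-1}$ is a constant multiple of $V_{m,n}$. Summing over $j$ proves (3.2).

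If $T$ is singular, then $J_1\to\infty$ by Proposition 1(b). Since $\|\omega\|_1$ is bounded, Hölder's inequality gives $J_m\to\infty$. Every sequence of times tending to $T$ therefore has a subsequence to which (3.2) applies. Hence $V_{m,n}(t)\to0$ as $t\nearrow T$. ∎

### 3.2 Implications for intermittency

For $3/4<m<9/10$, Theorem 1 separates singularities into two classes.

At a Type I singularity, $D_m$ and $D_{m+1}$ are comparable on a fixed fraction of every short final window. The vorticity has the two-sided power-law tail (2.10) over a range of levels that widens as $t\nearrow T$.

At a Type II singularity, $\zeta_m=0$. For every $\varepsilon>0$ there are then arbitrarily short final windows on which $D_{m+1}<\varepsilon D_m$ for all but a fraction $\varepsilon$ of the time. In this range of $m$, therefore, a strongly descending ordering of the moments must accompany faster-than-Leray blow-up.

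The second alternative does occur. The Gagliardo–Nirenberg inequality gives $\|u\|_\infty\le CD_1^{1/6}D_2^{5/6}$, so Proposition 1(c) implies $\langle\|u\|_\infty\rangle_s\le Cs^{-1/2}X(s)$. The smoothly forced, compactly supported solution of [15] satisfies $\|u(t)\|_\infty\ge c(T-t)^{-(1+\delta)/2}$ for some $\delta>0$. It is thus of Type II in our sense, and it has $\zeta_m=0$ for all $3/4<m<9/10$.

For $m\ge1$, Theorem 3 limits how far the moments can separate. At any singularity $Z_mD_m^{1/\gamma_m}\to\infty$, so the flow must leave regime I permanently before it blows up.

## 4. Conclusion

Once the hierarchy is continued towards its critical index $m=3/4$, the fixed threshold in Gibbon's criterion is no longer needed. Any positive threshold excludes Type II blow-up when $m<9/10$, and excludes all blow-up when $m$ is close enough to $3/4$. The new step is the self-improving inequality (2.8), which turns a hypothesis on a ratio into a bound on the size of the solution. As in the supercritical result of [2], the admissible exponent depends on the size of the constant.

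The results have three limitations.

1. Conditions (2.3) and (2.4) are imposed on all short final windows, whereas (1.2) uses a single window.
2. The number $m_0$ is not explicit, because $b(M)$ is obtained by compactness.
3. For $m\ge1$ we have not lowered $c_{4,m}$. The gain in that range is Theorem 3.

At $m=9/10$ the inequality (2.8) becomes linear. The exponent $2m=9/5$ corresponds to $u\in L^{9/2}$, which is also the exponent in Galdi's Liouville theorem for steady flows [10]. We do not know whether Theorem 1(i) has an analogue for $m\ge9/10$.

## Appendix A. Proof of Proposition 1

We follow [11], keeping track of the dependence on $m$. Let $3/4<m\le2$, $p=2m$ and $A=|\omega|^m$. Put $Q=\|A\|_{H^1}^2/J_m$.

*a) The viscous term.* With $\phi=(|\omega|^2+\varepsilon^2)^{1/2}$, integration by parts and $|\nabla\phi|\le|\nabla\omega|$ give
$$-\int\phi^{p-2}\,\omega\cdot\Delta\omega\,dV\ge(p-1)\int\phi^{p-2}|\nabla\phi|^2dV.$$
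Letting $\varepsilon\to0$, the dissipation is at least $4(p-1)p^{-2}\|\nabla A\|_2^2\ge\frac34(Q-1)J_m$.

*b) The stretching term.* The Calderón–Zygmund inequality in $L^{p+1}$ gives $\int|\nabla u||\omega|^p\,dV\le CJ_{m+1/2}$. Therefore
$$\frac\sigma p\frac{\dot D_m}{D_m}\le-\frac34(Q-1)+C\frac{J_{m+1/2}}{J_m}+\|\operatorname{curl}f\|_p\,J_m^{-1/p}.\tag{A.1}$$

*c) Interpolation.* For $2\le r\le6$ we have $\|A\|_r^r\le CQ^{3(r-2)/4}J_m^{r/2}$. Taking $r=2+1/m$ and using Young's inequality gives
$$C\frac{J_{m+1/2}}{J_m}\le C'\,Q^{3/(4m)}\left(D_m^2\right)^{1-3/(4m)}\le\tfrac14Q+(C'')^{1/\sigma}D_m^2.$$
Taking $r=2+2/m$ gives $Q\ge cZ_m^{\rho_m}D_m^2$, where $\rho_m=\frac23m(4m+1)$.

Whenever $D_m$ exceeds a level depending on $m$ and $f$, the lower-order terms in (A.1) can be absorbed. This leaves
$$\sigma\dot D_m\le D_m^3\left(C^{1/\sigma}-cZ_m^{\rho_m}\right).\tag{A.2}$$

*d) Integration up to $T$.* As in [3], the estimate
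$$\int|\nabla u||\omega|^2dV\le C\|\omega\|_p\|\omega\|_2^{2-3/p}\|\omega\|_{H^1}^{3/p}$$
gives $\dot D_1\le C_m(1+D_m^2)D_1+C\|f\|_2^2$. Thus $D_m$ is unbounded near a singular time. By (A.2), a bound on $D_m$ at one time persists, up to a factor, for a time depending only on that bound, $m$ and $f$. Hence $D_m\to\infty$ as $t\nearrow T$.

Divide (A.2) by $D_m^3$ and integrate over $(T-s,T)$:
$$\frac\sigma2D_m(T-s)^{-2}+c\int_{T-s}^TZ_m^{\rho_m}\,dt\le C^{1/\sigma}s.$$
This proves (b). For $m\le1$ we have $\sigma\le1<\rho_m$, so Jensen's inequality gives $\langle W_m\rangle_s\le\langle Z_m^{\rho_m}\rangle_s^{\sigma/\rho_m}\le C$. This is (a).

Finally, take $m=1$, divide (A.2) by $D_1^2$ and integrate. This gives $\langle D_1Z_1^{10/3}\rangle_s\le C\langle D_1\rangle_s$, and hence $\langle D_2\rangle_s\le C\langle D_1\rangle_s$. Hölder's inequality gives $D_m\le\max(D_1,D_2)$ for $1\le m\le2$, which proves (c). ∎

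## Appendix B. Proof of the lower bound in Lemma 3

We use three results from [8].

- **ε-regularity** (Lemma 2.2 there; see also [4]). If a suitable weak solution $(U,\Pi)$ has $\iint(|U|^3+|\Pi|^{3/2})$ sufficiently small on a unit parabolic cylinder, then each spatial derivative of $U$ is bounded by an absolute constant on the cylinder of half the radius.

For the other two, let $\Omega$ be bounded, with $\partial_t\Omega$ and $\nabla^2\Omega$ locally square integrable, and suppose that
$$|\partial_t\Omega-\Delta\Omega|\le C\left(|\Omega|+|\nabla\Omega|\right).\tag{B.1}$$

- **Backward uniqueness** (Theorem 5.1). If (B.1) holds in a half-space over a time interval, and $\Omega$ vanishes there at the final time, then $\Omega$ vanishes there throughout the interval.
- **Unique continuation** (Theorem 4.1). If (B.1) holds in $\mathbb R^3\times I$, and $\Omega$ vanishes near a point $(x,t_*)$ with $t_*$ interior to $I$, then $\Omega(\cdot,t_*)\equiv0$.

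*a) Rescaling.* Suppose the lower bound fails for $b=n^{-2}$, for every $n\ge2$. Then for each $n$ there is a singular solution with $M_T<M$, and there are arbitrarily large $K$, such that
$$\Phi(K,T-\tau)<n^{-2}K^{-1/2}\qquad\text{for some }\tau\le n^{-2}K^{-1}.$$
Put $r=(nK)^{-1/2}$ and $u_n(x,t)=r\,u(x_n+rx,T+r^2t)$ for $-4\le t<0$. The centre $x_n$ is chosen below.

By taking $K$ large, we arrange that the rescaled forces tend to zero in every $H^k$, uniformly in time, and that the sides of any periodic boxes tend to infinity. Using also Proposition 1(b),
$$\int_{-4}^0\|\nabla u_n\|_2^2\,dt\le2M,\qquad\|\omega_n(t)\|_4\ge c,\qquad\int\left(|\omega_n(t_n)|-\tfrac1n\right)_+dV\le\tfrac1n,\tag{B.2}$$
where $t_n=-\tau/r^2\in[-1/n,0)$.

*b) Choice of centre.* Choose $\tau_n\in(-4,-3)$ with $\|\nabla u_n(\tau_n)\|_2^2\le2M$, and pass to a subsequence with $\tau_n\to\tau_*$. Local $H^1$ theory and parabolic smoothing give an open interval $I\subset(\tau_*,-2)$ on which $\nabla u_n$ is bounded in every $H^k$, uniformly for large $n$.

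Fix $t_*\in I$. Since $\|\omega_n\|_\infty^2\ge\|\omega_n\|_4^4/\|\omega_n\|_2^2$, we can choose $x_n$ so that
$$|\omega_n(0,t_*)|\ge c(M)>0.\tag{B.3}$$

*c) Compactness.* Apply Lemma 2 at time $\tau_n$, with $m=1$, $s=4$ and $Y=1+4M$. Then $u_n=v_n+w_n$, where $v_n$ is bounded in $L^6$, and $w_n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and hence in $L^{10/3}_{t,x}$. By the Calderón–Zygmund inequality, the pressures are bounded in $L^{5/3}_{t,x}+L^3_{t,x}$. The equation then bounds $\partial_tu_n$ in $L^{3/2}_tH^{-3}_{\rm loc}$.

By the Aubin–Lions lemma, a subsequence converges in $L^3_{\rm loc}$, and in $C([t_1,0];H^{-3}_{\rm loc})$ for each $t_1>\tau_*$. The limit is an unforced suitable weak solution $(U,\Pi)$ on $\mathbb R^3\times(\tau_*,0)$, with
$$U\in L^{10/3}+L^6,\qquad\Pi\in L^{5/3}+L^3.\tag{B.4}$$
Let $\Omega=\operatorname{curl}U$. By (B.2), $\omega_n(t_n)\to0$ in $L^1_{\rm loc}$, so $\Omega(\cdot,0)=0$. By (B.3) and the bounds on $I$, $\Omega(0,t_*)\ne0$.

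*d) Contradiction.* Fix $t_1\in I$ with $t_1<t_*$. By (B.4), the integral of $|U|^3+|\Pi|^{3/2}$ over $B(x,1)\times(\tau_*,0)$ tends to zero as $|x|\to\infty$. By ε-regularity, there is an $R$ such that $U$ and each of its spatial derivatives are bounded on $\{|x|>R\}\times(t_1,0)$.

The vorticity equation gives (B.1) there, so backward uniqueness yields $\Omega=0$ on $\{x_3>R\}\times(t_1,0)$. The bounds from step b) give (B.1) on $\mathbb R^3\times I$ as well. Unique continuation then yields $\Omega(\cdot,t_*)\equiv0$, a contradiction. ∎
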